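\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Ro}{\mathfrak{R}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}

\title{Non-Hilbertian spaces with Hilbertian Rochberg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Banach space with a normalized basis and let $X'$ be the conjugate of the closed span of the coordinate functionals. The derived space of the couple $(X,X')$ at $1/2$ is a twisted Hilbert space, and Cabello S\'anchez, Castillo and Kalton conjectured that it is a Hilbert space only when $X$ is. We disprove the conjecture. Every space with a basis and a complemented copy of $\ell_2$ has, after renorming, a normalized almost greedy basis for which the Rochberg spaces of all orders, at all points, are isomorphic to $\ell_2$. When $X$ or $X^*$ is $2$-uniformly smooth the complemented copy of $\ell_2$ is also necessary. Thus, for $1<p<\infty$, $p\neq2$, the conjecture fails for a basis of $L_p$ and holds for every basis of $\ell_p$.
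\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The purpose of this paper is to decide whether the standard way of producing twisted Hilbert spaces by interpolation always produces a nontrivial one. Let $X$ be a Banach space with a normalized basis, regarded as a sequence space, and let $X'$ be the complex conjugate of the closed span of the coordinate functionals. Then $(X,X')_{1/2}=\ell_2$, and the derived space of Rochberg and Weiss \cite{rw}
$$
Z(X)=\{(f'(1/2),f(1/2)): f\in\Ca(X,X')\},
$$
where $\Ca(X,X')$ is the Calder\'on space, is the middle term of an exact sequence
$$
\begin{CD}0@>>>\ell_2@>>>Z(X)@>>>\ell_2@>>>0.\end{CD}
$$
The unit vector basis of $\ell_p$, $p\neq 2$, yields the Kalton-Peck space \cite{kp}. In \cite[Section 6.2]{cck}, Cabello S\'anchez, Castillo and Kalton state their belief that \emph{$Z(X)$ is a Hilbert space if and only if $X=\ell_2$}. A couple of Hilbert spaces always has Hilbertian derived spaces, even when the basis is conditional. So the substance of the conjecture is that $Z(X)\simeq\ell_2$ should force $X\simeq \ell_2$.

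The evidence for it comes from lattices. For an unconditional basis of a reflexive space the conjecture follows from Kalton's uniqueness theorem \cite{kaltdiff}; see Morales and Su\'arez \cite{ms}. The splitting of the derived sequences of couples of K\"othe spaces is studied in \cite{ccfg}. These arguments rely on the action of the bounded multipliers, which a conditional basis does not have.\smallskip

We show that without unconditionality the space $Z(X)$ may retain no information about $X$. Let us explain why. If $A$ is a positive operator, the extremal functions for the scale of its fractional domains are $z\mapsto A^{z-\theta}x$, and along the boundary of the strip they move by the unitary group $A^{it}$. A functional that is evenly spread over many eigenvectors of $A$ is small \emph{in mean} along every orbit of this group. One can therefore give it a very large weight in the norm of an endpoint without affecting the interior of the scale, and a sequence of such functionals can carry an arbitrary Banach space. That a linear condition at an endpoint may be invisible to interpolation is familiar from the interpolation of subspaces \cite{lm,ik}. It remains to find a normalized basis compatible with the construction. We do so with weighted Haar systems, in the spirit of Olevskii \cite{olevskii}, and with the method of Dilworth, Kalton and Kutzarova \cite{dkk}.\smallskip

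Section \ref{sect:prelim} fixes the notation, in particular for the Rochberg spaces $\Ro_n(\theta)$, of which $Z(X)=\Ro_2(1/2)$ is one. Section \ref{sect:average} gives a criterion for all of them to be Hilbertian, and Section \ref{sect:bases} constructs bases that satisfy it. Section \ref{sect:converse} goes in the opposite direction. The results are the following.
\begin{itemize}
\item \textbf{Where the conjecture fails}
\begin{enumerate}
\item Every space with a basis and a complemented copy of $\ell_2$ has, under an equivalent norm, a normalized basis such that $\Ro_n(\theta)\simeq\ell_2$ for all $n\geq1$ and $0<\theta<1$ (Theorem \ref{main}). This applies to $L_p$ for $1<p<\infty$, and to $W\oplus\ell_2$ for any space $W$ with a basis.
\item That basis can be taken almost greedy, with conditionality constants that grow as slowly as we wish (Theorem \ref{main}). In this sense unconditionality cannot be relaxed in the known positive result.
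\end{enumerate}
\item \textbf{Where the conjecture holds}
\begin{enumerate}
\item If $Z(X)\simeq\ell_2$ then a subsequence of the basis has a lower $\ell_2$-estimate both in $X$ and in $X'$ (Theorem \ref{necessary}).
\item Among the spaces with a basis such that $X$ or $X^*$ is $2$-uniformly smooth, those admitting a basis with $Z(X)\simeq \ell_2$ are exactly those with a complemented copy of $\ell_2$ (Theorem \ref{charact}).
\item $Z(X)$ is not Hilbertian for any normalized basis of $c_0$, of $\ell_p$ with $1<p<\infty$, $p\neq2$, or of the $2$-convexified Tsirelson space (Corollary \ref{examples}).
\end{enumerate}
\item \textbf{Open question}
\begin{enumerate}
\item We do not know whether the complemented copy of $\ell_2$ is necessary in general. In particular we have not decided the cases of $\ell_1$, $L_1$ and $C[0,1]$.
\end{enumerate}
\end{itemize}

\section{Preliminaries}\label{sect:prelim}

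Scalars are complex, and $\simeq$ means isomorphic. The letter $C$ denotes constants that may change from line to line. For sequences we write $\langle x,y\rangle=\sum_j x_j\overline{y_j}$ and $|x|=\langle x,x\rangle^{1/2}$, and $x_B$ is the restriction of $x$ to $B\subset\N$.

\subsection{Bases}
A basis is a Schauder basis. A basis $(e_j)$ of $X$ identifies $X$ with a space of sequences containing $c_{00}$. It is \emph{democratic} if $\|\sum_{j\in B}e_j\|\leq C\|\sum_{j\in B'}e_j\|$ for all finite sets $B,B'$ of the same cardinality. It is \emph{quasi-greedy} if $\|x_B\|\leq C\|x\|$ whenever $B$ is finite and $\min_{j\in B}|x_j|\geq\sup_{j\notin B}|x_j|$; it is enough to check this for $x\in c_{00}$. A semi-normalized basis is \emph{almost greedy} if and only if it has both properties \cite{dkkt}. The \emph{conditionality constants} are
$$
k_m=\sup\{\|x_B\|:\|x\|\leq1,\ \#B\leq m\},
$$
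and they are bounded exactly when the basis is unconditional.

We will use the following standard fact. If $(E_n)$ is a finite dimensional decomposition (FDD) of $X$ and the spaces $E_n$ have bases with uniformly bounded basis constants, then the concatenation of these bases is a basis of $X$.

Let $(e_j)$ be a normalized basis of $X$. We denote by $X'$ the completion of $c_{00}$ under the norm
$$
\|y\|_{X'}=\sup\{|\langle x,y\rangle|: x\in c_{00},\ \|x\|_X\leq1\}.
$$
It is the conjugate of the closed span of the coordinate functionals in $X^*$, and $(e_j)$ is a semi-normalized basis of $X'$. Both $X$ and $X'$ embed continuously in $c_0$, so that $(X_0,X_1)=(X,X')$ is an interpolation couple.

\subsection{Rochberg spaces}
Let $\St=\{z:0\leq\re z\leq1\}$. The \emph{Calder\'on space} $\Ca=\Ca(X,X')$ consists of the bounded continuous functions $f:\St\to X_0+X_1$, analytic in the interior, such that $t\mapsto f(j+it)$ is continuous into $X_j$ and vanishes at infinity for $j=0,1$; see \cite[Section 4.1]{BL}. For $\zeta=j+it$ we write $\|\cdot\|_\zeta$ for the norm of $X_j$. The norm of $\Ca$ is $\|f\|_\Ca=\sup_{\zeta\in\partial \St}\|f(\zeta)\|_\zeta$, and it is invariant under vertical translations. For $0<\theta<1$ and $n\geq1$ put
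$$
J_{n,\theta}f=\left(\frac{f^{(n-1)}(\theta)}{(n-1)!},\dots,f'(\theta),f(\theta)\right).
$$
The \emph{Rochberg space} \cite{rochberg} is $\Ro_n(\theta)=J_{n,\theta}(\Ca)$ with the quotient norm. Thus $\Ro_1(\theta)$ is the interpolation space $X_\theta=(X,X')_\theta$, and $Z(X)=\Ro_2(1/2)$. These spaces depend on the basis, although the notation does not show it. By \cite[Theorem 4]{cck} there are exact sequences
\begin{equation}\label{eq:rochberg}
\begin{CD}0@>>>\Ro_{n-1}(\theta)@>>>\Ro_n(\theta)@>{q}>>X_\theta@>>>0\end{CD}
\end{equation}
for $n\geq2$, in which $q$ is the projection onto the last coordinate.

The space $c_{00}$ is dense in $X_\theta$, because $X\cap X'$ is dense in $X_\theta$ and the basis projections converge strongly to the identity on $X\cap X'$. Moreover $X_{1/2}=\ell_2$ with equivalent norms; see \cite[Section 6.2]{cck} and \cite{watbled}. Finally, $\mu_\theta$ denotes the harmonic measure on $\partial\St$ at $\theta$. It is a probability measure, and on each boundary line it has a bounded density with respect to $dt$.

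\section{Norms that are Hilbertian on average}\label{sect:average}

We first show that the norm of a jet is controlled by a boundary mean. For $n=1$ this is a classical inequality of Calder\'on \cite[Lemma 4.3.2]{BL}, and the proof follows the same idea.

\begin{lemma}\label{mean}
For each $n$ there is a constant $C_n$ such that, for every $f\in\Ca$ and $0<\theta<1$,
$$
\|J_{n,\theta}f\|_{\Ro_n(\theta)}\leq C_n\int_{\partial\St}\|f(\zeta)\|_\zeta\,d\mu_\theta(\zeta).
$$
\end{lemma}
\begin{proof}
Let $\kappa$ be the integral. We may assume that $\kappa>0$. Let $\varphi$ be a conformal map of the strip onto the unit disc with $\varphi(\theta)=0$. It carries $\mu_\theta$ to the normalized Lebesgue measure on the circle. The function $u$ given by
$$
u(\varphi(\zeta))=\log\left(1+\|f(\zeta)\|_\zeta/\kappa\right)
$$
extends continuously to the whole circle, since $f$ vanishes at infinity. It is nonnegative and its mean is at most $1$. Choose a polynomial $P$, with $P(0)$ real, such that $u\leq\re P\leq u+1$ on the circle. Then $\re P\geq0$ on the disc and $P(0)\leq2$, so all the coefficients of $P$ have modulus at most $4$ by Carath\'eodory's inequality. Hence the Taylor polynomial $T$ of degree $n-1$ of $e^P$ at $0$ is bounded on the closed disc by a constant $C_n$ that depends only on $n$.

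The function $g=\big((Te^{-P})\circ\varphi\big)\cdot f$ belongs to $\Ca$, and
$$
\|g(\zeta)\|_\zeta\leq C_n\,\frac{\|f(\zeta)\|_\zeta}{1+\|f(\zeta)\|_\zeta/\kappa}\leq C_n\kappa\qquad(\zeta\in\partial\St).
$$
Since $Te^{-P}-1$ has a zero of order at least $n$ at $0$, we have $J_{n,\theta}g=J_{n,\theta}f$.
\end{proof}

Let $V$ be an inner product space of at most countable algebraic dimension, with Euclidean norm $|\cdot|$. A \emph{weight} on $V$ is a linear map $A:V\to V$ having an orthonormal Hamel basis of eigenvectors with positive eigenvalues. The powers $A^z:V\to V$ are then defined for all $z\in\C$.

\begin{defin}\label{def:average}
A second norm $\|\cdot\|$ on $V$ is \emph{Hilbertian on average} if there are a weight $A$ and a constant $C$ such that, for every $x\in V$,
\begin{itemize}
\item[(H1)] $|A^{1/2}x|\leq C\|x\|$;
\item[(H2)] $\displaystyle\int_\R\|A^{it}x\|\,e^{-t^2}dt\leq C|A^{1/2}x|$.
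\end{itemize}
\end{defin}

We write $\widehat V$ for the completion of $(V,\|\cdot\|)$. An \emph{adapted basis} is an orthonormal Hamel basis of $V$ that is also a Schauder basis of $\widehat V$. An adapted basis identifies $V$ with $c_{00}$ and the inner product of $V$ with the usual one. Observe that Definition \ref{def:average} does not mention any adapted basis, so we are free to change it. Observe also that the property passes to equivalent norms.

\begin{prop}\label{criterion}
Let $X$ have a normalized basis and assume that the norm of $X$ is Hilbertian on average on $c_{00}$, with weight $A$. Then, for every $0<\theta<1$:
\begin{enumerate}
\item the norm of $X_\theta$ is equivalent on $c_{00}$ to $|A^{1/2-\theta}x|$;
\item the sequences \eqref{eq:rochberg} split, and $\Ro_n(\theta)\simeq\ell_2$ for all $n\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Here the constants may depend on $\theta$ and $n$. From $\langle x,y\rangle=\langle A^{1/2}x,A^{-1/2}y\rangle$ and (H1) we get
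\begin{equation}\label{eq:dual}
\|y\|_{X'}\leq C|A^{-1/2}y|\qquad(y\in c_{00}).
\end{equation}
For $x\in c_{00}$ let $F_{\theta,x}(z)=e^{(z-\theta)^2}A^{z-\theta}x$. This function takes values in a finite dimensional subspace of $c_{00}$, belongs to $\Ca$, depends linearly on $x$, and satisfies $F_{\theta,x}(\theta)=x$. We have $|e^{(j+it-\theta)^2}|\leq e^{1-t^2}$ for $j=0,1$. We apply (H2) to $A^{-\theta}x$ on the left boundary line, and \eqref{eq:dual} to $A^{1-\theta+it}x$ on the right one. Since $\mu_\theta$ has bounded density, this gives
\begin{equation}\label{eq:F}
\int_{\partial\St}\|F_{\theta,x}(\zeta)\|_\zeta\,d\mu_\theta(\zeta)\leq C|A^{1/2-\theta}x|.
\end{equation}
By Lemma \ref{mean},
\begin{equation}\label{eq:jet}
\|J_{n,\theta}F_{\theta,x}\|_{\Ro_n(\theta)}\leq C|A^{1/2-\theta}x|.
\end{equation}

(1) The case $n=1$ of \eqref{eq:jet} is one of the two inequalities. For the other, let $x,y\in c_{00}$ and let $f\in\Ca$ satisfy $f(\theta)=x$. The function
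$$
h(z)=\langle f(z),F_{1-\theta,y}(1-\bar z)\rangle
$$
is bounded and continuous on $\St$, analytic in the interior, and $h(\theta)=\langle x,y\rangle$. The reflection $z\mapsto1-\bar z$ interchanges the two boundary lines and carries $\mu_\theta$ to $\mu_{1-\theta}$. Therefore, by \eqref{eq:F} at the point $1-\theta$,
$$
|\langle x,y\rangle|\leq\int|h|\,d\mu_\theta\leq\|f\|_\Ca\int\|F_{1-\theta,y}(\zeta)\|_\zeta\,d\mu_{1-\theta}(\zeta)\leq C\|f\|_\Ca\,|A^{\theta-1/2}y|.
$$
Taking $y=A^{1-2\theta}x$ we obtain $|A^{1/2-\theta}x|\leq C\|x\|_{X_\theta}$.

(2) By (1) and the density of $c_{00}$, we have $X_\theta\simeq\ell_2$. By (1) and \eqref{eq:jet}, the linear map $x\mapsto J_{n,\theta}F_{\theta,x}$ extends to a bounded operator $X_\theta\to\Ro_n(\theta)$, and this operator is a right inverse of $q$. Hence $\Ro_n(\theta)\simeq\Ro_{n-1}(\theta)\oplus\ell_2$, and we conclude by induction.
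\end{proof}

We will enlarge our spaces by means of the following observation.

\begin{lemma}\label{sum}
Let $\|\cdot\|$ be Hilbertian on average on $V$, and let $D$ be a weight on an inner product space $U$. Then the norm $\|v+u\|=\|v\|+|D^{1/2}u|$ is Hilbertian on average on the orthogonal sum $V\oplus U$. Its completion is the direct sum of $\widehat V$ and a separable Hilbert space.
\end{lemma}
\begin{proof}
If $A$ is a weight on $V$ satisfying (H1) and (H2), then so does $A\oplus D$ on $V\oplus U$, because $|D^{1/2}D^{it}u|=|D^{1/2}u|$.
\end{proof}

\section{Construction of the bases}\label{sect:bases}

\begin{theorem}\label{main}
Let $X$ be a Banach space with a basis that contains a complemented copy of $\ell_2$, and let $\omega:\N\to[1,\infty)$ be nondecreasing and unbounded. Then $X$ has an equivalent norm and a basis, normalized for that norm, such that:
\begin{enumerate}
\item $\Ro_n(\theta)\simeq\ell_2$ for all $n\geq1$ and $0<\theta<1$; in particular $Z(X)\simeq\ell_2$;
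\item the basis is almost greedy and $k_m\leq C\omega(m)$ for all $m$.
\end{enumerate}
\end{theorem}

The proof takes three steps. Each of them produces a norm that is Hilbertian on average, with an adapted basis better than the previous one.

\subsection{Hiding an arbitrary space}

\begin{prop}\label{step1}
For every infinite dimensional Banach space $W$ with a basis there is an inner product space $V_1$, with a norm that is Hilbertian on average, such that $\widehat V_1\simeq W\oplus\ell_2$ and $V_1$ has an adapted basis $(b_j)$ with $\|b_j\|\geq1$ for all $j$.
\end{prop}
\begin{proof}
Let $(w_n)$ be a normalized basis of $W$, with basis constant $K$. Put $m_n=16^n$ and $E_n=\C^{m_n}$, and let $V_1$ be the orthogonal algebraic sum of the spaces $E_n$, $n\geq1$. We write $y_n=(y_{n,k})_{k\leq m_n}$ for the component in $E_n$ of $y\in V_1$. Define a weight $A$ and functionals $\phi_n$ of Euclidean norm one by
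$$
(Ay)_{n,k}=e^{2\pi k}y_{n,k},\qquad \phi_n(y)=\frac1{\sqrt{m_n}}\sum_{k=1}^{m_n}y_{n,k}.
$$
For $x\in V_1$ we put $y=A^{1/2}x$ and
$$
\|x\|=|y|+\Big\|\sum_n2^n\phi_n(y)\,w_n\Big\|_W.
$$

Condition (H1) is clear. The group $A^{it}$ has period $1$, and the orthogonality of the exponentials $e^{2\pi ikt}$ gives
$$
\int_0^1|\phi_n(A^{it}y)|^2dt=\frac{|y_n|^2}{m_n}.
$$
Consequently
$$
\int_0^1\|A^{it}x\|\,dt\leq|y|+\sum_n2^n4^{-n}|y_n|\leq2|y|,
$$
and (H2) follows by periodicity.

Let $w=\sum_n2^n\phi_n(y)w_n$, and let $y'$ be the orthogonal projection of $y$ onto $\bigoplus_n(E_n\cap\ker\phi_n)$. Since $|\phi_n(y)|\leq2K2^{-n}\|w\|_W$, we have
$$
|y'|\leq|y|\leq|y'|+2K\|w\|_W.
$$
Thus $\|x\|$ is equivalent to $\|w\|_W+|y'|$. The map $x\mapsto(w,y')$ takes $V_1$ onto the direct sum of the linear span of $(w_n)$ and $\bigoplus_n(E_n\cap\ker\phi_n)$. Hence $\widehat V_1\simeq W\oplus\ell_2$.

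The natural projections onto $E_1\oplus\dots\oplus E_n$ have norm at most $K$, so $(E_n)$ is an FDD of $\widehat V_1$. On $E_n$ the norm is $|y|+2^n|\phi_n(y)|$, which is $\sqrt2$-equivalent to the Hilbertian norm $(|y|^2+4^n|\phi_n(y)|^2)^{1/2}$. Choose a basis of $E_n$ that is orthonormal for $|\cdot|$ and orthogonal for this Hilbertian norm. Its basis constant is at most $\sqrt2$, so the concatenation $(b_j)$ of these bases is adapted. Finally $\|b_j\|\geq|A^{1/2}b_j|\geq1$.
\end{proof}

\subsection{A semi-normalized basis}

The norms $\|b_j\|$ are unbounded, and we cannot divide by them without losing orthonormality. We will instead spread each $b_j$ over many coordinates.

Fix $\rho=2^{1/4}$ and $k\geq0$. A \emph{cell of length $2^l$} in $\{1,\dots,2^k\}$ is a set $\{q2^l+1,\dots,(q+1)2^l\}$. For $0\leq l\leq k$ let $M_l$ be the orthogonal projection of $\C^{2^k}$ that averages over each cell of length $2^l$. Put
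$$
D_k=\sum_{l=0}^k\rho^{2l}M_l,\qquad \nu_k(x)=|D_k^{1/2}x|=\Big(\sum_{l=0}^k\rho^{2l}|M_lx|^2\Big)^{1/2}.
$$
Since $M_0$ is the identity, $D_k$ is a weight. The constant vectors are eigenvectors of $D_k$ with eigenvalue $\gamma_k^2=\sum_{l=0}^k\rho^{2l}$. Note that $\gamma_0=1$, that $\gamma_k\to\infty$ and that $\gamma_{k+1}\leq2\gamma_k$.

\begin{lemma}\label{haar}
The unit vectors of $\C^{2^k}$ satisfy $1\leq \nu_k(e_j)\leq2$, and their basis constant with respect to $\nu_k$ is at most $(1-\rho^{-1})^{-1}$.
\end{lemma}
\begin{proof}
We have $|M_le_j|^2=2^{-l}$, so $1\leq \nu_k(e_j)^2\leq\sum_{l\geq0}2^{-l/2}<4$.

Let $P$ be the restriction to the first $m$ coordinates. Fix $l$ and write $m=q2^l+m'$ with $0\leq m'<2^l$. The vector $M_lPx$ agrees with $M_lx$ on the first $q$ cells of length $2^l$, and it vanishes after cell number $q+1$. On that cell its Euclidean norm is $2^{-l/2}|\sum_{j\in I}x_j|$, where $I=\{q2^l+1,\dots,m\}$. The binary expansion of $m'$ splits $I$ into cells of distinct lengths $2^i$ with $i<l$. For a cell $I'$ of length $2^i$ one has $|\sum_{j\in I'}x_j|\leq2^{i/2}|M_ix|$. Since $2^{-1/2}\rho=\rho^{-1}$, we obtain
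$$
\rho^l|M_lPx|\leq\rho^l|M_lx|+\rho^l\sum_{i<l}2^{-(l-i)/2}|M_ix|=\sum_{i\leq l}\rho^{-(l-i)}\,\rho^i|M_ix|.
$$
Young's inequality for convolutions gives $\nu_k(Px)\leq(1-\rho^{-1})^{-1}\nu_k(x)$.
\end{proof}

\begin{prop}\label{step2}
There is an inner product space $V_2$, with a norm that is Hilbertian on average, such that $\widehat V_2\simeq W\oplus\ell_2$ and $V_2$ has a semi-normalized adapted basis.
\end{prop}
\begin{proof}
For each $j$ choose $k(j)\geq0$ with $\gamma_{k(j)}\leq\|b_j\|\leq2\gamma_{k(j)}$. Put $G_j=\C^{2^{k(j)}}$, let $c_j\in G_j$ be the positive constant vector of Euclidean norm one, and let $U_j$ be its orthogonal complement in $G_j$. Let $V_2$ be the orthogonal algebraic sum of the spaces $G_j$. Identifying $c_j$ with $b_j$, we have $V_2=V_1\oplus U$, where $U=\bigoplus_jU_j$.

Each $U_j$ is invariant under $D_{k(j)}$, so these operators define a weight $D$ on $U$. We give $V_2$ the norm $\|v\|+|D^{1/2}u|$ of Lemma \ref{sum}. It is Hilbertian on average, and $\widehat V_2\simeq W\oplus\ell_2$.

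The natural projection onto $G_1\oplus\dots\oplus G_j$ acts on $V_1$ as a basis projection, and on $U$ as an orthogonal projection commuting with $D$. Thus $(G_j)$ is an FDD of $\widehat V_2$. For $x=\alpha c_j+u$ with $u\in U_j$ we have
$$
\|x\|=|\alpha|\,\|b_j\|+|D^{1/2}u|\quad\text{and}\quad \nu_{k(j)}(x)^2=\gamma_{k(j)}^2|\alpha|^2+|D^{1/2}u|^2,
$$
so that $\nu_{k(j)}(x)\leq\|x\|\leq\sqrt5\,\nu_{k(j)}(x)$. By Lemma \ref{haar}, the concatenation of the unit vector bases of the spaces $G_j$ is a semi-normalized adapted basis.
\end{proof}

Up to a renorming, Propositions \ref{criterion} and \ref{step2} already refute the conjecture. The last step gives part (2) of Theorem \ref{main}.

\subsection{An almost greedy basis}

We use the construction of \cite{dkk}. In our case the verification is short, and we include it in order to keep track of the inner product and of the constants $k_m$.

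\begin{prop}\label{step3}
There is a norm on $V_3=c_{00}$ that is Hilbertian on average, such that $\widehat V_3\simeq W\oplus\ell_2$ and the unit vectors form a semi-normalized almost greedy basis of $\widehat V_3$ with $k_m\leq C\omega(m)$.
\end{prop}
\begin{proof}
Choose positive integers $N_n$ with $N_{n+1}\geq4N_n$ and $\omega(N_n)\geq n$. Split $\N$ into consecutive intervals $\sigma_n$ of length $N_n$. Put $v_n=N_n^{-1/2}1_{\sigma_n}$, and for $x\in c_{00}$ let
$$
\alpha_n(x)=\langle x,v_n\rangle,\qquad Qx=x-\sum_n\alpha_n(x)v_n.
$$
Let $(d_n)$ be the basis of Proposition \ref{step2} and define
$$
\|x\|=\Big\|\sum_n\alpha_n(x)d_n\Big\|_{V_2}+|Qx|.
$$
Identifying $v_n$ with $d_n$, this is the norm of Lemma \ref{sum} on $V_2\oplus Q(c_{00})$, with $D$ the identity. Hence it is Hilbertian on average and $\widehat V_3\simeq W\oplus\ell_2$.

Since $(d_n)$ is a semi-normalized basis,
\begin{equation}\label{eq:alpha}
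\sup_n|\alpha_n(x)|\leq C\|x\|\qquad\text{and}\qquad\|x\|\leq|x|+C\sum_n|\alpha_n(x)|.
\end{equation}
The restrictions to $\sigma_1\cup\dots\cup\sigma_n$ are uniformly bounded. By \eqref{eq:alpha} we have $|x_{\sigma_n}|\leq C\|x\|$ for all $x$, and $\|\cdot\|$ is uniformly equivalent to $|\cdot|$ on the vectors supported in a single $\sigma_n$. Thus the unit vectors form a semi-normalized basis, and
\begin{equation}\label{eq:block}
\|x_B\|\leq C\|x\|\qquad\text{whenever }B\subset\sigma_n\text{ for some }n.
\end{equation}

Fix $m\geq1$. Let $r$ be the number of indices $n$ with $N_n\leq m$, and let $S=\sigma_1\cup\dots\cup\sigma_r$. Then $r\leq\omega(m)$, $\#S\leq2m$ and $\sum_{n>r}\sqrt{m/N_n}\leq2$. We need three estimates, with constants independent of $m$.\smallskip

(a) \emph{If $x$ has at most $2m$ nonzero entries, all of modulus at most $\tau$, then $\|x\|\leq C\tau\sqrt m$.} Indeed, $|\alpha_n(x)|\leq\tau\min(\sqrt{N_n},2m/\sqrt{N_n})$. The sum of these bounds is at most $C\tau\sqrt m$, and we apply \eqref{eq:alpha}.\smallskip

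(b) \emph{If $x$ has at least $m$ entries of modulus at least $\tau>0$, then $\tau\sqrt m\leq C\|x\|$.} The vector $Qx$ has at most $4\|x\|^2/\tau^2$ entries of modulus at least $\tau/2$. The entries of $x-Qx$ on $\sigma_n$ have modulus at most $C\|x\|/\sqrt{N_n}$. So those of modulus at least $\tau/2$ lie in intervals with $N_n\leq4C^2\|x\|^2/\tau^2$, and the total length of these intervals is at most $8C^2\|x\|^2/\tau^2$. Adding the two counts gives (b).\smallskip

(c) \emph{If $\#B\leq m$ and $B\cap S=\emptyset$, then $\|x_B\|\leq C\|x\|$.} We have $|(v_n)_B|\leq\sqrt{m/N_n}$ for $n>r$, and $(v_n)_B=0$ for $n\leq r$. Hence
$$
|x_B|\leq|Qx|+\sum_{n>r}|\alpha_n(x)|\sqrt{m/N_n}\leq C\|x\|,
$$
and also $\sum_n|\alpha_n(x_B)|\leq\sum_{n>r}\sqrt{m/N_n}\,|x_B|\leq2|x_B|$. Now (c) follows from \eqref{eq:alpha}.\smallskip

By (a) and (b), $\|\sum_{j\in B}e_j\|$ is equivalent to $\sqrt{\#B}$, so the basis is democratic. By \eqref{eq:block} and (c), $k_m\leq C(r+1)\leq2C\omega(m)$. Finally, suppose that $\#B=m$ and $\tau=\min_{j\in B}|x_j|\geq\sup_{j\notin B}|x_j|$. We may assume that $\tau>0$, since otherwise $x_B=x$. Write
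$$
x_B=x_S-x_{S\setminus B}+x_{B\setminus S}.
$$
The first term is a basis projection of $x$. The second has norm at most $C\tau\sqrt m$ by (a), and hence at most $C\|x\|$ by (b). The third is bounded by (c). So the basis is quasi-greedy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $X$ contains a complemented copy of $\ell_2$, we have $X\simeq X\oplus\ell_2$. Taking $W=X$ above, we get $X\simeq\widehat V_3$. If $\beta=\sup_j\|e_j\|$, then $\max(\beta^{-1}\|x\|,\sup_j|x_j|)$ is an equivalent norm on $\widehat V_3$ for which the unit vectors are normalized. This norm is still Hilbertian on average, and the properties in Proposition \ref{step3} are preserved. Proposition \ref{criterion} completes the proof.
\end{proof}

\section{Bases whose derived space is Hilbertian}\label{sect:converse}

We now show that some Hilbertian structure in $X$ is unavoidable. The hypothesis concerns only one derivative at one point, but a convolution carries this information to the boundary of the strip.

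\begin{theorem}\label{necessary}
Let $(e_j)$ be a normalized basis of $X$ such that $Z(X)\simeq\ell_2$. Then every infinite subset of $\N$ contains an infinite set $M$ for which there is a constant $C$ with the following properties.
\begin{enumerate}
\item For every $x\in\ell_2$ supported in $M$ there is $a\in X\cap X'$ such that $a_M=x$ and $\max(\|a\|_X,\|a\|_{X'})\leq C|x|$.
\item For every $x\in c_{00}$ supported in $M$ one has $|x|\leq C\min(\|x\|_X,\|x\|_{X'})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the functionals $\lambda_j(y,x)=y_j$ on $Z(X)$. The coordinates of $f\in\Ca$ are analytic functions bounded by a fixed multiple of $\|f\|_\Ca$, so the sequence $(\lambda_j)$ is bounded by Cauchy's estimate. It tends to zero pointwise, because $f'(1/2)\in X+X'\subset c_0$. Thus $(\lambda_j)$ is weakly null in $Z(X)^*$, a space isomorphic to a Hilbert space.

In a Hilbert space, every weakly null sequence has a subsequence whose Gram matrix has summable off-diagonal entries, and such a subsequence satisfies Bessel's inequality with some constant. So the given set contains an infinite set $M$ such that $|y_M|\leq C_1\|(y,x)\|_{Z(X)}$ for all $(y,x)\in Z(X)$. Applying this to the vertical translates of $f$, we get
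\begin{equation}\label{eq:lip}
|f'(1/2+it)_M|\leq C_1\|f\|_\Ca\qquad(f\in\Ca,\ t\in\R).
\end{equation}

(1) Let $x\in\ell_2$ be supported in $M$. Since $X_{1/2}=\ell_2$, there is $f\in\Ca$ with $f(1/2)=x$ and $\|f\|_\Ca\leq C_2|x|$, where $C_2$ does not depend on $x$. Integrating \eqref{eq:lip} gives
\begin{equation}\label{eq:near}
|f(1/2+it)_M-x|\leq C_1C_2|t|\,|x|.
\end{equation}
Put $\delta=(2C_1C_2)^{-1}$ and $g(z)=(\delta\sqrt\pi)^{-1}e^{(z-1/2)^2/\delta^2}$. Then $t\mapsto g(1/2+it)$ is a probability density whose first absolute moment is $\delta/\sqrt\pi$. Define
$$
a=\int_\R f(1/2+it)\,g(1/2+it)\,dt\in X+X'.
$$
By \eqref{eq:near}, $|a_M-x|\leq|x|/2$. By Cauchy's theorem, $a=\int_\R f(j+it)g(j+it)\,dt$ for $j=0,1$, and $\int_\R|g(j+it)|\,dt=e^{1/(4\delta^2)}$. Therefore $a\in X\cap X'$, and both norms of $a$ are at most $C_2e^{1/(4\delta^2)}|x|$. We repeat the construction with $x-a_M$ in place of $x$, and so on. The resulting series converges geometrically in $X\cap X'$, and its sum is the required vector.

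(2) Let $x\in c_{00}$ be supported in $M$ and take $a$ as in (1). Then $|x|^2=\langle x,a\rangle\leq\|x\|_X\|a\|_{X'}$ and $|x|^2=\langle a,x\rangle\leq\|a\|_X\|x\|_{X'}$, which gives (2).
\end{proof}

Recall that a sequence $(x_k)$ has an \emph{upper $\ell_2$-estimate} if $\|\sum_kc_kx_k\|\leq C|c|$ for all $c\in c_{00}$.

\begin{corollary}\label{contains}
Let $X$ have a normalized basis with $Z(X)\simeq\ell_2$, and let $Y$ be either $X$ or $X'$. Suppose that $Y$ contains no copy of $\ell_1$ and that every weakly null sequence in $Y$ has a subsequence with an upper $\ell_2$-estimate. Then $Y$ contains a copy of $\ell_2$.
\end{corollary}
\begin{proof}
Take $M$ as in Theorem \ref{necessary}. By Rosenthal's $\ell_1$ theorem, $(e_j)_{j\in M}$ has a subsequence $(e_{j_k})$ that is weakly Cauchy in $Y$. The differences $e_{j_{2k}}-e_{j_{2k-1}}$ are weakly null, and they dominate the basis of $\ell_2$ by Theorem \ref{necessary}(2). A subsequence with an upper $\ell_2$-estimate spans a copy of $\ell_2$.
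\end{proof}

We call a space \emph{$2$-uniformly smooth} if it has an equivalent norm whose modulus of smoothness is of power type $2$. Every subspace of a quotient of $L_p$, $1<p<\infty$, either has this property or has a dual with this property. For such spaces the answer is complete.

\begin{theorem}\label{charact}
Let $X$ be an infinite dimensional Banach space with a basis such that $X$ or $X^*$ is $2$-uniformly smooth. The following are equivalent.
\begin{enumerate}
\item Under some equivalent norm, $X$ has a normalized basis with $Z(X)\simeq\ell_2$.
\item Under some equivalent norm, $X$ has a normalized almost greedy basis with $\Ro_n(\theta)\simeq\ell_2$ for all $n$ and $\theta$.
\item $X$ contains a complemented copy of $\ell_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{main} shows that (3) implies (2), and (2) clearly implies (1).

Assume (1). The space $X$ is reflexive, so $X'$ is the conjugate of $X^*$. Hence one of the spaces $X$, $X'$, call it $Y$, is $2$-uniformly smooth. It is well known that $Y$ satisfies the hypothesis of Corollary \ref{contains}; we recall the argument. For a suitable equivalent norm,
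$$
\|u+v\|^2\leq\|u\|^2+2\re\,u^*(v)+C\|v\|^2\qquad(u,v\in Y),
$$
where $u^*$ is the functional with $\|u^*\|=\|u\|$ and $u^*(u)=\|u\|^2$, and $u\mapsto u^*$ is continuous. By compactness, a weakly null sequence has a subsequence $(x_k)$ such that $|u^*(x_{k+1})|\leq2^{-k}\|u\|$ for all $u$ in the span of $x_1,\dots,x_k$. The numbers $s_k=\|\sum_{i\leq k}c_ix_i\|$ then satisfy $s_{k+1}^2\leq(1+4^{-k})s_k^2+C|c_{k+1}|^2$, which yields the upper $\ell_2$-estimate.

By Corollary \ref{contains}, $Y$ contains a copy of $\ell_2$. Since $Y$ has type $2$, this copy is complemented by Maurey's extension theorem \cite[Corollary 12.24]{djt}. If $Y=X'$, we pass to the dual to obtain (3).
\end{proof}

\begin{corollary}\label{examples}
Let $1<p<\infty$, $p\neq2$.
\begin{enumerate}
\item Under an equivalent norm, $L_p$ has a normalized almost greedy basis with $Z(L_p)\simeq\ell_2$.
\item If $X$ is isomorphic to $\ell_p$, to $c_0$ or to the $2$-convexified Tsirelson space $T^{(2)}$, then $Z(X)\not\simeq\ell_2$ for every normalized basis of $X$.
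\end{enumerate}
\end{corollary}
\begin{proof}
The space $L_p$ has a basis and a complemented copy of $\ell_2$, while $\ell_p$ contains no copy of $\ell_2$. So Theorem \ref{charact} settles both cases. The spaces $c_0$ and $T^{(2)}$ contain neither $\ell_1$ nor $\ell_2$ (see \cite{cs} for the latter). They are $2$-convex sequence lattices, so bounded block sequences of their unit vector bases have upper $\ell_2$-estimates. By the gliding hump argument, Corollary \ref{contains} applies to them.
\end{proof}

\begin{remark}
In a general space, Theorem \ref{necessary}(1) lifts $\ell_2$ into $X\cap X'$ only in a nonlinear way. This is why we do not obtain a complemented copy of $\ell_2$ without a geometric hypothesis, and why the cases of $\ell_1$, $L_1$ and $C[0,1]$ are left open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

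\bibitem{cck} F. Cabello S\'anchez, J.M.F. Castillo and N.J. Kalton, \emph{Complex interpolation and twisted twisted Hilbert spaces}, Pacific J. Math. 276 (2015), 287--307; arXiv:1406.6723.

\bibitem{cs} P.G. Casazza and T.J. Shura, \emph{Tsirelson's space}, Lecture Notes in Math. 1363, Springer, 1989.

\bibitem{ccfg} J.M.F. Castillo, W.H.G. Corr\^ea, V. Ferenczi and M. Gonz\'alez, \emph{On the stability of the differential process generated by complex interpolation}, J. Inst. Math. Jussieu 21 (2022), 303--334.

\bibitem{djt} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge Univ. Press, 1995.

\bibitem{dkk} S.J. Dilworth, N.J. Kalton and D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. 159 (2003), 67--101.

\bibitem{dkkt} S.J. Dilworth, N.J. Kalton, D. Kutzarova and V.N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. 19 (2003), 575--597.

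\bibitem{ik} S.A. Ivanov and N.J. Kalton, \emph{Interpolation of subspaces and applications to exponential bases}, St. Petersburg Math. J. 13 (2002), 221--239.

\bibitem{kaltdiff} N.J. Kalton, \emph{Differentials of complex interpolation processes for K\"othe function spaces}, Trans. Amer. Math. Soc. 333 (1992), 479--529.

\bibitem{kp} N.J. Kalton and N.T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{lm} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications I}, Springer, 1972.

\bibitem{ms} D. Morales and J. Su\'arez, \emph{Some more twisted Hilbert spaces}, Ann. Fenn. Math. 46 (2021), 819--837.

\bibitem{olevskii} A.M. Olevskii, \emph{On operators generating conditional bases in a Hilbert space}, Math. Notes 12 (1972), 476--482.

\bibitem{rochberg} R. Rochberg, \emph{Higher order estimates in complex interpolation theory}, Pacific J. Math. 174 (1996), 247--267.

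\bibitem{rw} R. Rochberg and G. Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. 118 (1983), 315--347.

\bibitem{watbled} F. Watbled, \emph{Complex interpolation of a Banach space with its dual}, Math. Scand. 87 (2000), 200--210.

\end{thebibliography}

\end{document}
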